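\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Complete stability criterion for dark solitons in a bubble Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral stability of the equatorial dark soliton of a spherical condensate
in every angular mode and at every repulsive interaction strength $\varepsilon$.
Axisymmetric perturbations, whose stability was known only for weak interactions or from
numerics, are proved to be spectrally stable for all $\varepsilon$. An explicit frequency
separates the anomalous mode from every mode with which it could collide.
The mode $m=1$ is also always stable. Each mode $m\ge2$ loses stability exactly once, at a
chemical potential between $2m^2$ and $2m^2+\frac12$, and the corresponding interaction strength
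is $\varepsilon_m=4m(m-1)+(\pi^2-6)/9+\mathcal O(m^{-2})$.
Above this threshold, an exact solution of the nonlinear equation leaves the soliton with
precisely $m$ vortex-antivortex pairs. No step relies on numerical computation.
\end{abstract}
\maketitle

Shell-shaped gases have been produced in orbit~\cite{Carollo} and with atomic mixtures on the
ground~\cite{Jia}. They allow one to ask how a closed geometry affects a dark soliton, which in
flat space bends and breaks into vortices~\cite{KT,Anderson}.

Sallatti, Tomio, Pelinovsky, and Gammal~\cite{STPG} studied this question on the round sphere.
They showed that an angular mode $m\ge2$ carries at most one unstable direction and derived the
large-$m$ threshold $\varepsilon_m=4m(m-1)+\mathcal O(1)$ by formal asymptotics. Numerically, they
located the first instability at $\varepsilon\approx8.37$ and observed decay into $m$ vortex pairs.
Wolf, Konotop, and Efremov~\cite{WKE} have since computed the four-vortex state that bifurcates at
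this point, together with recurrent dynamics near it.

The resulting criterion has so far rested in part on numerics. The main open case is $m=0$.
This sector contains an anomalous mode, of negative energy, whose collision with a sound mode would
cause an oscillatory instability. Reference~\cite{STPG} excludes a collision for small $\varepsilon$
and reports that none is seen at larger values. In a holographic superfluid at finite temperature,
by contrast, $m=0$ is the first sector to become unstable~\cite{Gao}. Two further points need an
argument. For $m=1$, the eigenvalue counts of Ref.~\cite{STPG} do not by themselves prevent a
pair of frequencies from passing through zero. For $m\ge2$, it has not been shown that an unstable
mode cannot become stable again.

Here we settle all three points for every $\varepsilon>0$. We also bound every threshold from both
sides, find the constant term of its expansion, and prove that $m$ vortex pairs are created.
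We first describe the model and the soliton, and then state the results with the ideas behind them.
Complete proofs are in the Supplemental Material (SM).

{\it Mathematical model --- }
In the units of Ref.~\cite{STPG}, with the coupling absorbed into the wave function, the
Gross-Pitaevskii equation (GPE) on the unit sphere is
\begin{equation}\label{gpe}
{\rm i}\partial_t\Psi=-\Delta\Psi+|\Psi|^2\Psi,\qquad \int_{\mathbb S^2}|\Psi|^2=2\pi\varepsilon .
\end{equation}
We use the longitude $\phi$ and the latitude $y$, and set $x=\sin y$ and $c=\cos y$.
A prime denotes $d/dy$. The words even and odd refer to the reflection $y\to-y$.
Averages over the northern hemisphere are written
\[
\av{h}=\int_0^{\pi/2}h\,c\,dy=\int_0^1h\,dx,\qquad \|h\|^2=\av{h^2}.
\]

{\it Existence of dark solitons --- }
The dark soliton is $\Psi=F(y)e^{-{\rm i}\mu t}$, where $F$ is odd, positive for $y>0$, and solves
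\begin{equation}\label{ode}
-F''+\tan y\,F'=WF,\qquad W=\mu-F^2 .
\end{equation}
It exists and is unique exactly when $\mu>2$, and $\varepsilon=2\av{F^2}$ increases from $0$ to
$\infty$ with $\mu$. The profile $f$ of Ref.~\cite{STPG} is $F/\sqrt\varepsilon$.

The analysis is built on the density deficit $W$, the slope $G=F'$, and the quantity
\[
R=W^2-2G^2,
\]
which would vanish for the flat kink. We show in the SM that, for all $\mu>2$ and $0<y<\pi/2$,
\begin{equation}\label{pointwise}
\frac{G\tan y}{F}<\frac RW<2 .
\end{equation}
These bounds take the place of an explicit formula for $F$. The positivity of $R$ is a
gradient bound of Modica's type~\cite{Modica}.

{\it Stability of dark solitons --- }
Perturbations with angular dependence $e^{{\rm i}m\phi}$ and frequency $\omega$ satisfy the
Bogoliubov-de Gennes system~\cite{STPG}
\begin{equation}\label{bdg}
\omega u=L_m^-v,\quad \omega v=L_m^+u,\qquad
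L_m^-=-\partial_y^2+\tan y\,\partial_y+\frac{m^2}{c^2}-W,\quad L_m^+=L_m^-+2F^2 .
\end{equation}
It suffices to take $m\ge0$. The spectrum is discrete, and even and odd functions decouple.
A mode $m$ is spectrally stable if all its frequencies are real. The energy of an eigenvector
with real $\omega\neq0$ has the sign of $\av{uL_m^+u}$.

\medskip\noindent{\bf Theorem 1.} {\it For every $\varepsilon>0$, the modes $m=0$ and $m=1$ are
spectrally stable. For $m=0$ there is exactly one pair $\pm\omega_0$ of negative energy. It is even,
and every other frequency $\omega$ of the even sector satisfies}
\begin{equation}\label{gap}
0<\omega_0^2<\omega_*^2<\omega^2,\qquad \omega_*^2=\frac{8\mu-4}{3}.
\end{equation}

The idea is to split $u$ along $W$, and $v$ along the constant function. The exact relations
\begin{equation}\label{exact}
L_0^+W=-R,\qquad L_0^-1=-W
\end{equation}
show that these are negative directions of the two operators. On even functions orthogonal to $W$
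we prove $L_0^+\ge2\mu-2$ and $L_0^-\ge2$. The coupling between the two parts is controlled by the
variance of $W$. As a result, $L_0^+-\omega_*^2(L_0^-)^{-1}$ is positive on all even functions,
which makes the problem self-adjoint. This is an explicit instance of definitizability~\cite{Langer};
see Ref.~\cite{GP} for the general theory of negative-energy modes.

\medskip\noindent{\bf Theorem 2.} {\it For each $m\ge2$ there is a threshold $\varepsilon_m$, with
chemical potential $\mu_m$, such that the mode $m$ is spectrally stable for
$\varepsilon\le\varepsilon_m$ and has exactly one nonreal pair $\omega=\pm{\rm i}\gamma_m$,
$\gamma_m>0$, for every $\varepsilon>\varepsilon_m$. For all $m\ge2$,
\begin{equation}\label{bounds}
2m^2<\mu_m<2m^2+\frac12,\qquad 4m(m-1)<\varepsilon_m<4m(m-1)+1+\frac1m .
\end{equation}
As $m\to\infty$,
\begin{equation}\label{asym}
\mu_m=2m^2+\frac{\pi^2-6}{18}+\mathcal O(m^{-2}),\qquad
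\varepsilon_m=4m(m-1)+\frac{\pi^2-6}{9}+\mathcal O(m^{-2}).
\end{equation}
In particular, the soliton is spectrally stable if and only if $\varepsilon\le\varepsilon_2$.}

\medskip
In the Mercator coordinate, all modes $m\ge2$ are governed by one Schr\"odinger operator on the
line. It has a single bound state $-\nu^2$, and the mode $m$ is unstable precisely when $\nu>m$.
The potential becomes reflectionless both as $\varepsilon\to0$ and as $\varepsilon\to\infty$.
The sharp spectral inequalities of Refs.~\cite{LT,GGM,Schmincke} are equalities for such potentials,
and this is why they locate the thresholds so closely.

Thus the approximation $4m(m-1)$ of Ref.~\cite{STPG} is a strict lower bound for every $m$, and its
error tends to $(\pi^2-6)/9\approx0.430$. Table~\ref{tab} compares \eqref{bounds} with the published
numerical thresholds.

\begin{table}[h]
\caption{The bounds \eqref{bounds} on $\varepsilon_m$ (upper bounds rounded up), and the numerical
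values quoted from Ref.~\cite{STPG}.}\label{tab}
\begin{tabular}{c|cccccc}\hline\hline
$m$&2&3&4&5&6&7\\ \hline
lower bound&8&24&48&80&120&168\\
Ref.~\cite{STPG}&8.367&24.402&48.416&80.420&120.420&168.420\\
upper bound&9.50&25.34&49.25&81.20&121.17&169.15\\ \hline\hline
\end{tabular}
\end{table}

Each linear instability is realized by the full equation, with the vortex count seen in simulations.

\medskip\noindent{\bf Theorem 3.} {\it Let $m\ge2$ and $\varepsilon>\varepsilon_m$. The GPE
\eqref{gpe} has a solution on an interval $(-\infty,t_0]$ with
$\|e^{{\rm i}\mu t}\Psi-F\|_{H^3}=\mathcal O(e^{\gamma_mt})$. At every $t\le t_0$ it has exactly
$2m$ zeros. They lie near the equator, are nondegenerate, and have alternating winding numbers
$\pm1$. Consequently, the soliton is nonlinearly unstable, modulo phase shifts and rotations,
for every $\varepsilon>\varepsilon_2$.}

\medskip
{\it Conclusions --- }
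Within the GPE on a sphere, snaking is the only spectral instability of the dark soliton.
The anomalous mode never collides with a sound mode, and the modes $m=2,3,\dots$ become unstable
one after another and stay unstable. The chemical potential determines their number: the mode
$m\ge2$ is stable for $\mu\le2m^2$ and unstable for $\mu\ge2m^2+\frac12$.

Two questions remain open. We have not proved nonlinear stability for $\varepsilon<\varepsilon_2$,
where the anomalous mode obstructs the usual energy argument. Also, Theorem 3 describes the
creation of the vortices. It does not describe their later motion, or decide which unstable mode
dominates for generic data.

\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Monotonicity statements refer to $0<y<\pi/2$. We often use Chebyshev's inequality in the following
form. Let $w>0$, let $h$ be nondecreasing and nonconstant with $\av{wh}=0$, and let $k$ be strictly
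increasing. Then $\av{whk}>0$. Indeed, $h\,[k-k(y_0)]\ge0$ if $h$ changes sign at $y_0$.

\section*{Dark solitons for all $\varepsilon$}

The lowest Dirichlet eigenvalue of $-\Delta$ on the hemisphere is $2$, with eigenfunction $x$.
Hence $-\Delta F=\mu F-F^3$ has no positive Dirichlet solution for $\mu\le2$. For $\mu>2$ it has one
between the subsolution $\sqrt{\mu-2}\,x$ and the supersolution $\sqrt\mu$. This solution is unique
because $\mu-F^2$ decreases in $F$~\cite{BO}. It is therefore axisymmetric, and its odd extension is
smooth on the sphere. The maximum principle gives $W>0$. Since $(cG)'=-cWF$ and $cG$ vanishes at the
pole, $G>0$ on $[0,\pi/2)$. Thus $W$ is strictly decreasing.

Because $L_0^-F=0$ and $F>0$ on the hemisphere,
\begin{equation}\label{odd}
L_0^-\ge0\quad\text{and}\quad L_0^+>0\quad\text{on odd functions}.
\end{equation}
By the implicit function theorem, $F$ is smooth in $\mu$. With a dot for $\partial_\mu$, we have
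$L_0^+\dot F=F$, so $\dot F>0$ for $y>0$ and $\dot\varepsilon>0$. The subsolution and the estimate
$\av{F^2}^2\le\av{F^4}\le(\mu-2)\av{F^2}$ give $\frac23(\mu-2)\le\varepsilon\le2(\mu-2)$.
So $\varepsilon$ takes every positive value once.

\medskip\noindent{\bf Lemma 1.} {\it Let $\tau=G\tan y/F$ and $q=G/W$. On $(0,\pi/2)$:
(a) $\tau<1$; (b) $0<R<2W$; (c) $R>\tau W$, and $q$ is strictly decreasing.
In addition, $\av{xW}>1$.}

\smallskip\noindent{\it Proof.}
(a) The Wronskian $N=c(xG-cF)$ vanishes at both endpoints, and $N'=cxF(2-W)$.
Hence $\av{xF(2-W)}=0$, and the increasing function $2-W$ changes sign once.
It follows that $N<0$, which is (a), and that $W(\pi/2)<2$. Chebyshev's inequality with
$w=xF$, $h=2-W$, $k=-1/F$ gives $\av{xW}>2\av{x}=1$.

(b) Equation \eqref{ode} gives
\[
R'=-4G^2\tan y<0,\qquad (2W-R)'=-4FG(1-\tau)<0 .
\]
At the pole $R=W^2$, so both $R$ and $2W-R$ are positive there. They are therefore positive
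throughout.

(c) Since $1-2q^2=R/W^2$,
\[
q'=q\tan y-F(1-2q^2)=-\frac FW\Big(\frac RW-\tau\Big).
\]
At an interior zero of $q'$ we have $R/W=\tau$, and differentiation gives $q''=q(c^{-2}-\tau)>0$.
So if $q'\ge0$ at some interior point, then $q'>0$ from there to the pole. This is impossible,
because $q>0$ inside and $q(\pi/2)=0$. Hence $q'<0$. $\square$

\medskip
Next we collect integral relations. Define
\[
S=\av W=\mu-\frac\varepsilon2,\quad T=\av{W^2},\quad X=\av{x^2W},\quad Y=\av{x^2W^2},\quad
K=\frac{\av{x^2G^2}}{S}.
\]
From \eqref{ode},
\begin{equation}\label{lapW}
\Delta W=2WF^2-2G^2=2\mu W-3W^2+R .
\end{equation}
This proves the first relation in \eqref{exact}, since $L_0^+=-\Delta+2\mu-3W$. The second is
immediate. Averaging \eqref{lapW} and using Lemma 1(b) gives
\begin{equation}\label{mom1}
3T=2\mu S+\av R,\qquad \frac TS<\frac{2(\mu+1)}3 .
\end{equation}
Moreover, $\mu S-T=\av{WF^2}=\av{G^2}\ge2\av{F^2}=2(\mu-S)$. Maximizing over $S$, we obtain
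\begin{equation}\label{mom2}
\frac T{S^2}-1\le\frac{\mu+2}S-\frac{2\mu}{S^2}-1\le\frac{(\mu-2)^2}{8\mu}.
\end{equation}
Finally, the formula for $R'$ gives the first identity in
\begin{equation}\label{poh}
\partial_x(c^2R)=-2xW^2,\qquad \av{c^2R}=2Y,\qquad 3\av{c^2W^2}=2(\mu-K)S .
\end{equation}
The second follows on multiplying by $x$ and integrating. It implies
$\av R=2Y+\av{x^2R}=3Y-2KS$, and then \eqref{mom1} gives the third.

\section*{Stability analysis}

In the next lemma and in the case $m=0$, functions are real, axisymmetric, and in $H^1(\mathbb S^2)$.
Expressions such as $\av{uL_0^+u}$ denote quadratic forms.

\medskip\noindent{\bf Lemma 2.} {\it (a) If $u=bW+u_\perp$ is even, with $b$ constant and
$\av{Wu_\perp}=0$, then
\[
\av{uL_0^+u}\ge(2\mu-2)\|u_\perp\|^2-2b^2T .
\]
(b) Let $\rho=W$ or $\rho=G$. If $v$ is even and $\av{\rho v}=0$, then $\av{vL_0^-v}\ge2\|v\|^2$.}

\smallskip\noindent{\it Proof.}
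(a) Let $\Lambda$ be the lowest positive eigenvalue of
$-\operatorname{div}(W^2\nabla h)=\Lambda W^2h$ on even functions. Its eigenfunction $h$ has
$\av{W^2h}=0$ and, by Sturm's theorem, one zero in $(0,\pi/2)$. Integrating the equation once shows
that $h$ is monotone, and we take it increasing. Test the equation with $1/W$. Since
$-\operatorname{div}(W^2\nabla W^{-1})=\Delta W$, Eq.~\eqref{lapW} yields
\[
(\Lambda-2\mu)\av{Wh}=\av{Rh}.
\]
Both $1/W$ and $R/W^2=1-2q^2$ are strictly increasing. By Chebyshev's inequality with $w=W^2$,
both averages are positive. Hence $\Lambda>2\mu$.

Now write $u=Wk$. By \eqref{exact} and $R<2W$,
\[
\av{uL_0^+u}=\av{W^2k'^2}-\av{RWk^2}\ge\Lambda\|u_\perp\|^2-2\|u\|^2 .
\]
Since $\|u\|^2=b^2T+\|u_\perp\|^2$, this proves (a).

(b) Let $\kappa>0$ be the minimum of $\av{v'^2}/\av{(W+2)v^2}$ over nonzero even $v$ with
$\av{\rho v}=0$. It is attained by compactness, and we must show that $\kappa\ge1$.
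By Lemma 1(c), $(W+2)/\rho$ is strictly increasing and $cG/\rho$ is strictly decreasing.

We first check that a minimizer can be taken nondecreasing. Given $v$, define $\tilde v$ by
$\tilde v'=|v'|$ and $\av{\rho\tilde v}=0$. Let $E$ be the expectation for the probability measure
proportional to $(W+2)dx$. Increments of $\tilde v$ dominate those of $v$, so the variance of
$\tilde v$ is at least that of $v$. The functions $\tilde v\pm v$ are nondecreasing and orthogonal to
$\rho$, so Chebyshev's inequality gives $E(\tilde v\pm v)\ge0$. Thus $|Ev|\le E\tilde v$, and
$E\tilde v^2\ge Ev^2$, as required.

Let $v$ be a nondecreasing minimizer. Put $\zeta=xF-\alpha$, where
$\alpha=\av{\rho xF}/\av\rho>0$. Then $\zeta$ is even and increasing, $\av{\rho\zeta}=0$, and
\[
-\Delta\zeta=(W+2)\zeta+\alpha(W+2)-2cG .
\]
The Euler-Lagrange equation gives $\av{v'\zeta'}=\kappa\av{(W+2)v\zeta}$. Therefore
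\[
(1-\kappa^{-1})\av{v'\zeta'}=\alpha\av{(W+2)v}-2\av{cGv}.
\]
Chebyshev's inequality with $w=\rho$ shows that $\av{(W+2)v}>0$ and $\av{cGv}<0$.
As $\av{v'\zeta'}>0$, we conclude that $\kappa>1$. $\square$

\medskip\noindent\underline{\bf Mode $m=0$}.
We omit the subscript $0$ on the operators. In the odd sector, \eqref{odd} shows that the values of
$\omega^2$ are the eigenvalues of the nonnegative self-adjoint problem $L^-v=\omega^2(L^+)^{-1}v$.
So the frequencies are real, and the nonzero ones have positive energy.

In the even sector, $\av{1\,L^-1}=-S<0$. By Lemma 2(b), $L^-$ then has exactly one negative
eigenvalue and no kernel. Consider the form
\[
Q(u,v)=\av{uL^+u}+\av{vL^-v}-2\omega_*\av{uv}.
\]

{\it Step 1: $Q$ is positive on a hyperplane.}
Write $u=bW+u_\perp$ and $v=a+v_\perp$, with $u_\perp$ and $v_\perp$ orthogonal to $W$.
Set $p=S^2/T\le1$. Then
\[
\av{vL^-v}\ge-a^2S+2\|v_\perp\|^2,\qquad
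\av{uv}=abS+a\av{u_\perp}+\av{u_\perp v_\perp},
\]
and
\[
|\av{u_\perp}|=|\av{(1-SW/T)u_\perp}|\le\sqrt{1-p}\,\|u_\perp\| .
\]
Restrict $Q$ to the hyperplane $b=-\omega_*aS/(2T)$. Using Lemma 2(a) and completing the square in
$v_\perp$, we find
\begin{align*}
Q\ge{}&p\Big(\frac{\omega_*^2}2-\frac TS\Big)a^2
+\Big(2\mu-2-\frac{\omega_*^2}2\Big)\|u_\perp\|^2\\
&-2\omega_*\sqrt{1-p}\,|a|\,\|u_\perp\|
+2\Big\|v_\perp-\frac{\omega_*}2u_\perp\Big\|^2 .
\end{align*}
Let $\eta=\frac23(\mu-2)$. The second bracket equals $\eta$, and the first exceeds $\eta$ by
\eqref{mom1}. The right side is therefore positive definite if $p\eta^2>\omega_*^2(1-p)$.
This holds for every $\mu>2$, because \eqref{mom2} gives
\[
\omega_*^2\,\frac{1-p}p\le\frac{8\mu-4}3\,\frac{(\mu-2)^2}{8\mu}
<\frac{(\mu-2)^2}3<\eta^2 .
\]

{\it Step 2: the operator $M=L^+-\omega_*^2(L^-)^{-1}$ is positive.}
For real $\alpha$ and $\beta$,
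\[
Q\big(\alpha u,\ \alpha\omega_*(L^-)^{-1}u+\beta\big)=\alpha^2\av{uMu}-\beta^2S .
\]
If $\av{uMu}\le0$ for some $u\ne0$, then $Q\le0$ on a two-dimensional space. That space meets the
hyperplane of Step 1 nontrivially, which is a contradiction. Since $M$ has compact resolvent, it is
bounded below by a positive constant.

{\it Step 3: the spectrum.}
In the even sector, \eqref{bdg} is equivalent to
\[
Mu=(\omega^2-\omega_*^2)(L^-)^{-1}u,\qquad v=\omega(L^-)^{-1}u .
\]
The operator $M^{-1/2}(L^-)^{-1}M^{-1/2}$ is compact, self-adjoint, and injective. Among its
eigenvalues $\beta_j$, exactly one, $\beta_0$, is negative. Hence all
$\omega_j^2=\omega_*^2+1/\beta_j$ are real, with $\omega_0^2<\omega_*^2<\omega_j^2$ for $j\ne0$.

The corresponding $u_j$ can be chosen to form an orthonormal basis for the form of $M$. In this basis,
\[
\av{u_jL^+u_k}=\omega_j^2\beta_j\,\delta_{jk}.
\]
The diagonal entries with $j\neq0$ are positive. But $\av{WL^+W}=-\av{RW}<0$, so
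$\omega_0^2\beta_0<0$. Thus $\omega_0^2>0$, and $\pm\omega_0$ is the only pair of negative energy.
This proves \eqref{gap}.

\medskip\noindent\underline{\bf Mode $m=1$}.
As noted in Ref.~\cite{STPG}, differentiating \eqref{ode} gives $L_1^+G=0$, and $G>0$ then implies
$L_1^+\ge0$. Let $(u,v)$ be an eigenvector with $\omega\ne0$. Let $(\cdot,\cdot)$ be the inner
product of $L^2(c\,dy)$, linear in its first argument. Then $v\neq0$, and $\omega v=L_1^+u$ gives
$(v,G)=0$.

Apply Lemma 2(b) with $\rho=G$ to the even part of $v$, and \eqref{odd} to its odd part.
Since $L_1^-\ge L_0^-+1$, we obtain $(L_1^-v,v)>0$. Now
\[
\omega(u,v)=(L_1^-v,v)>0,\qquad \bar\omega(u,v)=(u,L_1^+u)\ge0 .
\]
So $\bar\omega/\omega\ge0$, and $\omega$ is real. This completes the proof of Theorem 1.

\medskip\noindent\underline{\bf Modes $m\ge2$}.
Here $L_m^+\ge L_1^++3>0$, and \eqref{bdg} becomes the self-adjoint problem
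$L_m^-v=\omega^2(L_m^+)^{-1}v$. The number of negative values of $\omega^2$ equals the number of
negative eigenvalues of $L_m^-$, as in Ref.~\cite{STPG}.

Introduce the Mercator coordinate $s$ by $x=\tanh s$, so that $dy=c\,ds$. Then
\[
(L_m^-v,v)=\int_{\mathbb R}\big[\,|v_s|^2+(m^2-U)|v|^2\big]ds,\qquad U=c^2W>0 .
\]
The operator $H=-\partial_s^2-U$ has a negative eigenvalue, because $U>0$. It is nonnegative on
functions that vanish at $s=0$, because $HF=0$ and $F$ has no other zero. So $H$ has exactly one
negative eigenvalue $-\nu^2$, with a normalized, even eigenfunction $\chi>0$.
The mode $m$ is thus stable if $\nu\le m$, and has one pair $\pm{\rm i}\gamma_m$ if $\nu>m$.

\medskip\noindent{\bf Lemma 3.} {\it $\nu$ is strictly increasing in $\mu$.}

\smallskip\noindent{\it Proof.}
The function $z=\dot F/F$ is smooth and positive. Let $j=cF^2z'$, which vanishes at $0$ and $\pi/2$.
Differentiating \eqref{ode} in $\mu$ gives
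\[
j'=-cF^2\dot W=cF^2(2F^2z-1).
\]
Suppose that $j>0$ on a maximal interval. There $z$ increases, and so does $2F^2z-1$. Hence $j'$
cannot pass from positive to negative values, although $j$ vanishes at both ends of the interval.
This contradiction shows that $j\le0$. Also $j\not\equiv0$, because $\dot W(0)=1$.

Next, $(F\chi_s-\chi F_s)_s=\nu^2\chi F>0$ for $s>0$, and the Wronskian tends to zero at infinity.
It is therefore negative, and $(\chi/F)'<0$. First-order perturbation theory now gives
\[
\frac{d\nu^2}{d\mu}=2\av{\dot W\chi^2}
=-2\int_0^{\pi/2}j'\,\frac{\chi^2}{F^2}\,dy
=2\int_0^{\pi/2}j\,\Big(\frac{\chi^2}{F^2}\Big)'dy>0 .
\]
The boundary term at the equator vanishes because $j=\mathcal O(y^3)$ and $G(0)>0$. $\square$

\section*{Bounds and asymptotic formula for $\varepsilon_m$}

We use two classical inequalities. If $0\le U\in L^1(\mathbb R)\cap L^2(\mathbb R)$ and
$-\nu_j^2$ are the negative eigenvalues of $-\partial_s^2-U$, then
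\[
\sum_j\nu_j\ge\frac14\int U\,ds,\qquad \sum_j\nu_j^3\le\frac3{16}\int U^2ds .
\]
The first is due to Glaser, Grosse, and Martin~\cite{GGM} and to Schmincke~\cite{Schmincke}.
The second is the sharp Lieb-Thirring inequality~\cite{LT}.
Here $\int U\,ds=2S$ and $\int U^2ds=2\av{c^2W^2}$, and there is only one eigenvalue.
With \eqref{poh}, this gives
\begin{equation}\label{trace}
S\le2\nu,\qquad 4\nu^3\le(\mu-K)S .
\end{equation}

\noindent{\bf Lemma 4.} {\it For every $\mu>2$, the quantity $\delta=\mu-2\nu^2$ satisfies}
\[
0<K\le\delta<\frac12,\qquad \delta-K\le\frac{2X}S<\frac5{\mu+1}.
\]

\noindent{\it Proof.}
Combining the two inequalities in \eqref{trace} gives $K\le\delta$.
For the upper bounds, set $I=\av{xcFG}$ and $J=\av{c^2F^2R/W}$. We have
\begin{equation}\label{parts}
2I=S-3X,\qquad \mu X-Y=KS+2I .
\end{equation}
The first identity follows from $2cFG=-c^2\partial_xW$ by integration by parts. The second follows
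by testing \eqref{ode} with $x^2F$.

Insert the trial function $\sqrt U$ in the Rayleigh quotient of $H$. Since
$U_s=-2c^2(xW+cFG)$ and $2G^2=W^2-R$, we obtain
\[
\nu^2S\ge\av{c^2W^2}-\Big\langle\frac{(xW+cFG)^2}W\Big\rangle
=\av{c^2W^2}-X-2I-\tfrac12\av{c^2WF^2}+\tfrac12J .
\]
Here $\av{c^2WF^2}=\mu(S-X)-\av{c^2W^2}$. By \eqref{poh} and \eqref{parts}, the inequality becomes
\begin{equation}\label{ray}
\delta S\le KS-Y+2X+2I-J .
\end{equation}
We estimate $J$ from below in two ways.

First, Lemma 1(c) gives $J>I$, and Lemma 1(b) gives $KS<Y/2$. Hence
$\delta S<\frac12(S-Y+X)$. Since $\av{xW}>1$, we have $X<\av{xW}<\av{xW}^2\le Y$.
Therefore $\delta<\frac12$.

Second, because $q^2<\frac12$,
\[
\partial_x\Big(\frac{cFG}{W^2}\Big)=q^2+(4q^2-1)\frac{F^2}W\le\frac12+\frac{F^2}W .
\]
Multiply by $c^2R$ and integrate by parts, using \eqref{poh}. This gives $2I\le Y+J$, and
\eqref{ray} then yields $\delta S\le KS+2X$.

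Finally, $Y=2KS+\av{x^2R}\le2KS+2X$. Together with \eqref{parts}, this gives
$(\mu+1)X\le(1+3K)S<\frac52S$. $\square$

\medskip
By Lemmas 3 and 4, the equation $\nu=m$ has exactly one solution $\mu_m$ for each $m\ge2$, and
$\mu_m=2m^2+\delta$ with $0<\delta<\frac12$. At this point \eqref{trace} gives
\[
2m\ge S\ge\frac{4m^3}{2m^2+\delta-K}\ge2m-\frac{\delta-K}m .
\]
Since $\varepsilon=2\mu-2S$, it follows that
\begin{equation}\label{epsm}
2\delta\le\varepsilon_m-4m(m-1)\le2\delta+\frac{2(\delta-K)}m .
\end{equation}
This proves \eqref{bounds}.

It remains to find $K$ for large $\mu$. Lemma 1(b) implies $W-2<\sqrt2\,F'<W$. Compare $F$ with the
solutions of $\sqrt2\,h'=a-h^2$, $h(0)=0$, for $a=\mu$ and $a=\mu-2$. This gives
\[
V_\mu\le W\le2+V_{\mu-2},\qquad V_a=a\sech^2\!\big(\sqrt{a/2}\,y\big).
\]
In particular $W^2\le V_{\mu-2}^2+4W$, so
$\av{x^2V_\mu^2}\le Y\le\av{x^2V_{\mu-2}^2}+4X$.
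Using $x^2c=y^2+\mathcal O(y^4)$ and rescaling, we find
\[
\av{x^2V_a^2}=2\sqrt{2a}\,\big[C_0+\mathcal O(a^{-1})\big],\qquad
C_0=\int_0^\infty\xi^2\sech^4\xi\,d\xi=\frac{\pi^2-6}{18}.
\]
The value of $C_0$ follows from $\sech^4=\frac23\sech^2-\frac16(\sech^2)''$ and
$\int_0^\infty\xi^2\sech^2\xi\,d\xi=\pi^2/12$.

By \eqref{trace} and Lemma 4, $S=\sqrt{2\mu}\,[1+\mathcal O(\mu^{-1})]$ and
$X/S=\mathcal O(\mu^{-1})$. Since $2KS=Y+\mathcal O(X)$, both $K$ and $\delta$ equal
$C_0+\mathcal O(\mu^{-1})$. With \eqref{epsm}, this proves \eqref{asym} and completes the proof
of Theorem 2.

\section*{Creation of vortex pairs in the GPE}

The construction follows the method of high-order approximate solutions of Grenier~\cite{Grenier},
applied to transverse instabilities in Ref.~\cite{RT} and to solutions defined from infinite time
in Ref.~\cite{DM}.

Write $\Psi=e^{-{\rm i}\mu t}(F+w)$, and regard $w$ as the pair formed by its real and imaginary parts.
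Then $\partial_tw=\mathcal Aw+\mathcal N(w)$, where $\mathcal N$ consists of quadratic and cubic
terms. We work in $H^3(\mathbb S^2)$, which is an algebra embedded in $C^1$. The operator $\mathcal A$
is a bounded perturbation of the skew-adjoint operator ${\rm i}\Delta$. It therefore has compact
resolvent, and $\|e^{t\mathcal A}\|\le e^{C|t|}$.

Let $\gamma=\gamma_m$. By Theorem 2, $\mathcal A$ has a smooth eigenvector
$p_1=(u(y),v(y))\cos m\phi$, with $u$ and $v$ real and
\[
\gamma u=L_m^-v,\qquad \gamma v=-L_m^+u .
\]
Then $(L_m^-v,v)=-\gamma^2((L_m^+)^{-1}v,v)<0$. Since $H$ is nonnegative on functions that vanish at
the equator, $v(0)\ne0$.

Fix $n\ge2$ with $n\gamma>C$, and look for an approximate solution
$w_n=\sum_{k=1}^ne^{k\gamma t}p_k(t)$. For $k\ge2$ we must solve
\[
\partial_tp_k+(k\gamma-\mathcal A)p_k=r_k ,
\]
where $r_k$ is determined by $p_1,\dots,p_{k-1}$. If $r_k$ is a polynomial in $t$ with smooth
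coefficients, there is a solution of the same kind. On the generalized eigenspace of $k\gamma$,
if there is one, $k\gamma-\mathcal A$ is nilpotent and we integrate directly. On the spectral
complement we use the finite sum $\sum_l(-1)^l(k\gamma-\mathcal A)^{-l-1}\partial_t^lr_k$.

The residual $e_n=\mathcal Aw_n+\mathcal N(w_n)-\partial_tw_n$ is
$\mathcal O(e^{(n+1/2)\gamma t})$ as $t\to-\infty$. Set $w=w_n+h$, where
\[
h(t)=\int_{-\infty}^te^{(t-t')\mathcal A}
\big[\mathcal N(w_n+h)-\mathcal N(w_n)+e_n\big](t')\,dt' .
\]
On the set $\|h(t)\|_{H^3}\le e^{n\gamma t}$, $t\le t_0$, the Lipschitz constant of the nonlinear
term is $\mathcal O(e^{\gamma t})$. Since $n\gamma>C$, the right side is a contraction of this set
when $-t_0$ is large. We obtain an exact solution with
\[
w=e^{\gamma t}\,[\,p_1+o(1)\,]\quad\text{in }H^3,\qquad t\to-\infty .
\]
Conservation of the norm shows that it has the same $\varepsilon$ as the soliton.

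The function $F$ vanishes only on the equator, where $F'>0$. For large $-t$, the zero set of
${\rm Re}(F+w)$ is therefore a graph $y=y_t(\phi)$, with $y_t\to0$ in $C^1$. On this graph,
$e^{-\gamma t}\,{\rm Im}\,w\to v(0)\cos m\phi$ in $C^1$. Hence, after decreasing $t_0$ if necessary,
${\rm Im}\,w$ has exactly $2m$ zeros on the graph, all simple and with alternating slopes.
At each zero, the Jacobian of $F+w$ in $(y,\phi)$ is this slope times
$\partial_y{\rm Re}(F+w)>0$. So the winding numbers are $\pm1$ and alternate.

Finally, $\Psi(t_0)$ has finitely many zeros. It therefore lies at a positive $L^2$ distance from
the compact set of rotated and phase-shifted solitons. The data $\Psi(t)$ approach this set in $H^3$
as $t\to-\infty$, and all of them evolve into $\Psi(t_0)$. This is the nonlinear instability claimed
in Theorem 3.

\end{document}
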